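\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Maximum Data-Rates of Single-Symbol ML Decodable Distributed STBCs for Cooperative Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The maximum data-rate of full-diversity, single-symbol Maximum Likelihood (ML) decodable distributed space-time block codes is determined for every number $N$ of symbols and every number $K$ of amplify-and-forward relays. First, the minimum length of a Distributed Orthogonal Space-Time Block Code (DOSTBC) is shown to be $\max(N\lceil K/2\rceil,K\lceil N/2\rceil)$, even with arbitrary linear processing at the relays. This proves a conjecture of Yi and Kim. Secondly, orthogonality is removed. Among all linear full-diversity codes whose exact likelihood decouples, the minimum length is the same, except that one more time slot is needed when $N$ and $K$ are odd and $\min(N,K)\equiv3\pmod4$. Lastly, the minimum length is found when the source may also apply any invertible real-linear precoder. Maximized over $N$, the data-rate is $1/\lceil K/2\rceil$ without precoding and $2/\lceil K/2\rceil$ with it. Systematic constructions attain all three minimum lengths.
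\end{abstract}

\section{Introduction}

Single-antenna relays can provide spatial diversity by jointly forwarding the signal of a source \cite{laneman,jing}. If $K$ relays take turns, the destination obtains diversity order $K$ and decodes each symbol separately, but the data-rate is only $1/K$. Here the data-rate is $N/T$, where the relays deliver $N$ complex symbols in $T$ time slots. With co-located antennas, orthogonal designs \cite{alamouti,tarokh} and coordinate interleaved designs \cite{khan} keep both advantages at much higher rates. Most of them lose single-symbol decodability in an amplify-and-forward network whose relays do not know the channels.

For such networks, Yi and Kim \cite{yi1} introduced the DOSTBCs and proved
\begin{equation}\label{eq:old}
T\ge\lceil NK/2\rceil .
\end{equation}
They obtained a stronger bound for the row-monomial DOSTBCs, which have a diagonal noise covariance matrix, and conjectured that it holds for all DOSTBCs. Their constructions attain the stronger bound when $N$ or $K$ is even. For odd $N$ and $K$, attainment was verified for $N,K\le9$. The bound for general DOSTBCs in their later work \cite{yi2} is still (\ref{eq:old}).

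Rajan and Rajan \cite{rajan} and Harshan and Rajan \cite{harshan} showed that coordinate interleaving at the source increases the data-rate. In \cite{harshan}, the bound $N/T\le2/\lceil K/2\rceil$ was derived for precoded codes that are unitary, semi-orthogonal and row-monomial, and it was attained for $K\ge4$ with $K\equiv0,3\pmod4$. Relays that know the channel phases were studied in \cite{yi2,sreedhar}; that model is not considered here. The bounds above all concern codes of a prescribed form. They leave open what can be achieved when only single-symbol ML decodability and full diversity are required.

This paper answers that question for all $N$ and $K$. We first prove the conjecture of \cite{yi1}, without restricting the entries of the code. We then find the minimum length of an arbitrary linear code with single-symbol ML decodability and full diversity, both without and with precoding. The bound (\ref{eq:old}) is derived by eliminating the noise covariance matrix from the orthogonality conditions. Our proofs instead differentiate the conditions with respect to the relay-destination gains, on which this matrix depends.

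Section \ref{sec:model} gives the system model. Sections \ref{sec:orth}, \ref{sec:ssd} and \ref{sec:pre} present the bounds for DOSTBCs, general codes and precoded codes. Section \ref{sec:con} constructs codes attaining them, and Section \ref{sec:end} concludes. The longer proofs are in the appendices.

\emph{Notations:} Vectors are rows, except in the column space $\col A$. The symbols $(\cdot)^*$, $(\cdot)^T$ and $(\cdot)^H$ denote the conjugate, transpose and conjugate transpose, and $\|\cdot\|$ is the Frobenius norm. A matrix is \emph{skew} if $A^T=-A$, and \emph{scalar} if it is a multiple of the identity $I$. We write $[A,B]=AB-BA$, $\jj=\sqrt{-1}$ and $\kappa=\lceil K/2\rceil$.

\section{System Model}\label{sec:model}

We use the model of \cite{yi1}. The channels into and out of relay $k$ are $h_k$ and $f_k$. They are independent standard complex Gaussian variables known only to the destination. The source sends $s=[s_1,\dots,s_N]$. Relay $k$ receives $y_k=h_ks+\eta_k$ and transmits $\rho(y_kA_k+y_k^*B_k)$, where $A_k,B_k\in\C^{N\times T}$ are \emph{arbitrary}. The gain is $\rho=\sqrt{E_r/(1+E_s)}$, where $E_s$ and $E_r$ are the source and relay power levels. With $f=[f_1,\dots,f_K]$, the destination receives
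\[
y_D=\rho fX+\eta,\qquad \eta=\eta_D+\sum_k\rho f_k(\eta_kA_k+\eta_k^*B_k),
\]
where row $k$ of the $K\times T$ code matrix $X=X(h,s)$ is
\begin{equation}\label{eq:X}
h_ksA_k+h_k^*s^*B_k .
\end{equation}
The entries of $\eta_1,\dots,\eta_K,\eta_D$ are independent standard complex Gaussian variables. The covariance matrix of $\eta$ is
\[
R=I+\sum_k|\rho f_k|^2(A_k^HA_k+B_k^HB_k).
\]
In a \emph{precoded} code, the source sends $\Psi(s)$ in place of $s$, where $\Psi:\C^N\to\C^N$ is real-linear and invertible.\footnote{A singular $\Psi$ would let the source send real symbols, for which real orthogonal designs give $T=N$ for suitable $N$ \cite{yi1,tarokh}.}

\begin{definition}
A code, precoded or not, is \emph{single-symbol ML decodable (SSD)} if, for all $h$, $f$ and $y_D$, the function $-\log p(y_D\mid s,h,f)$ of $s\in\C^N$ is a sum of terms that each involve at most one $s_n$.

It has \emph{full diversity} if there are finite sets $\mathcal C_1,\dots,\mathcal C_N\subset\C$, each with at least two points, with the following property. When $s$ is uniform on $\sqrt{E_s}\,\mathcal C$, where $\mathcal C=\prod_n\mathcal C_n$, the ML error probability is at most $E_s^{-K+o(1)}$ as $E_s\to\infty$ with $E_r/E_s$ fixed.
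\end{definition}

In \cite{yi1,yi2,harshan}, the decoding metric is $(y_D-\rho fX)R^{-1}(y_D-\rho fX)^H$. This is the ML metric when $\eta$ is proper, that is, when
\[
\mathrm E[\eta^T\eta]=\sum_k\rho^2f_k^2(A_k^TB_k+B_k^TA_k)=0 .
\]
Properness can fail if a relay forwards both a sample and its conjugate. Section \ref{sec:orth} keeps the definition of \cite{yi1}, which is stated in terms of $R$. Sections \ref{sec:ssd} and \ref{sec:pre} use the exact likelihood and do not assume properness.

\begin{lemma}\label{lem:div}
The following hold with or without precoding.
\begin{enumerate}
\item If a code has full diversity, there are a vector $f$ with nonzero entries and vectors $\Delta_1,\dots,\Delta_N$, with $\Delta_n$ supported on position $n$, such that each real-linear map $h\mapsto fX(h,\Delta_n)$ is injective.
\item Suppose that for some $c>0$ we have $\|fX(h,\Delta)\|^2\ge c\sum_k|f_kh_k|^2$ for all $h,f$ and all nonzero differences $\Delta$ of points of $\mathcal C$. Then the code has full diversity.
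\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix A.
\end{IEEEproof}

\section{Distributed Orthogonal Space-Time Block Codes}\label{sec:orth}

\begin{definition}\label{def:orth}
A code (\ref{eq:X}) is a \emph{DOSTBC with linear processing} if, for all $h$, $f$ and $s$,
\begin{equation}\label{eq:orth}
XR^{-1}X^H=\sum_{n=1}^N|s_n|^2\diag[|h_1|^2D_{n,1},\dots,|h_K|^2D_{n,K}],
\end{equation}
where the $D_{n,k}$ are nonzero and depend only on $\rho f$.
\end{definition}

A DOSTBC in the sense of \cite{yi1} satisfies the further condition that each entry of $X$ is $0$, $\pm h_ks_n$, $\pm h_k^*s_n^*$, or $\jj$ times one of these. It is \emph{row-monomial} if every row of each $A_k$ and each $B_k$ has at most one nonzero entry.

\begin{theorem}\label{th:orth}
Every DOSTBC with linear processing has data-rate at most $N/T_1$, where
\[
T_1=\max\bigl(N\lceil K/2\rceil,\;K\lceil N/2\rceil\bigr).
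\]
For all $N,K\ge1$, a row-monomial DOSTBC attains this bound.
\end{theorem}
\begin{IEEEproof}
See Appendix B for the bound and Constructions I and II for attainment.
\end{IEEEproof}

Writing out the four parity cases shows that $N/T_1$ is the row-monomial bound of \cite[Theorem 4]{yi1}. Thus Theorem \ref{th:orth} proves the conjecture at the end of \cite[Section IV]{yi1}. Neither correlated noise nor linear processing increases the data-rate of a DOSTBC.

\section{General Single-Symbol ML Decodable Codes}\label{sec:ssd}

We now drop orthogonality. We first express decodability in real coordinates, then describe the structure that it forces, and finally derive the bound.

For $W_1,\dots,W_K\in\C^{N\times\nu}$, $z\in\C^K$ and $x\in[0,\infty)^K$, put
\begin{gather*}
W(z)=\sum_kz_kW_k,\qquad M_k=W_k^HW_k+W_k^TW_k^*,\qquad \Sigma(x)=I+\sum_kx_kM_k,\\
G_{kl}(x)=W_k\Sigma(x)^{-1}W_l^H,\qquad C_{kl}(x)=W_k\Sigma(x)^{-1}W_l^T .
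\end{gather*}
The matrix $\Sigma(x)$ is real and symmetric, so $G_{lk}=G_{kl}^H$ and $C_{lk}=C_{kl}^T$. Let $\cP_n$ be the image under $\Psi$ of the $n$-th complex coordinate axis, where $\Psi$ is the identity if there is no precoding. Then $\C^N$ is the direct sum of the real planes $\cP_n$. A quadratic form \emph{splits} if it has no cross terms between different planes.

\begin{lemma}\label{lem:real}
A full-diversity SSD code of length $T$ yields matrices $W_1,\dots,W_K\in\C^{N\times2T}$ with the following properties.
\begin{enumerate}
\item The forms $vG_{kl}(x)v^H$ and $vC_{kl}(x)v^T$ split for all $k,l,x$.
\item Each $\cP_n$ contains a vector $v_n$ for which $z\mapsto\re(v_nW(z))$ is injective.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix C.
\end{IEEEproof}

Without precoding, the first property says that
\begin{equation}\label{eq:diag}
G_{kl}(x)\ \text{ and }\ C_{kl}(x)+C_{kl}(x)^T\ \text{ are diagonal for all }k,l,x .
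\end{equation}
Call a pair $(k,n)$ a \emph{cell} of the $K\times N$ grid, and let $w_{k,n}$ be row $n$ of $W_k$. For a set $\cZ$ of cells, let $\cE(\cZ)$ be the complex span of all $w_{k,n}$ and $w_{k,n}^*$ with $(k,n)\in\cZ$. A \emph{rectangle} is a product $\cK\times\cS$ of a set of relays and a set of symbols.

\begin{lemma}\label{lem:rect}
Let $W_1,\dots,W_K$ be any matrices satisfying (\ref{eq:diag}). There is a family of disjoint rectangles with the following properties, where $\cZ_n$ is the set of cells in column $n$ that lie in no rectangle.
\begin{enumerate}
\item The spaces $\cE(\cK\times\cS)$ of the rectangles and the spaces $\cE(\cZ_1),\dots,\cE(\cZ_N)$ are mutually orthogonal.
\item For each rectangle, $|\cS|$ is even and $\dim\cE(\cK\times\cS)=2q|\cS|$ for an integer $q$. For each $n\in\cS$, the vectors $w_{k,n}$, $k\in\cK$, span a space of dimension at most $2q$.
\end{enumerate}
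\end{lemma}
\begin{IEEEproof}
See Appendix D.
\end{IEEEproof}

This lemma reduces the problem to packing $2\times2$ rectangles in the grid.

\begin{theorem}\label{th:ssd}
Every full-diversity SSD code without precoding has data-rate at most $N/T_2$, where
\[
T_2=\begin{cases}
T_1+1,&\text{if $N$ and $K$ are odd and }\min(N,K)\equiv3\pmod4,\\
T_1,&\text{otherwise.}
\end{cases}
\]
For all $N,K\ge1$, the bound is attained by an SSD row-monomial DOSTBC that has full diversity for every choice of constellations.
\end{theorem}
\begin{IEEEproof}
Apply Lemmas \ref{lem:real} and \ref{lem:rect}. By the injectivity in Lemma \ref{lem:real}, the $2K$ vectors $w_{k,n},w_{k,n}^*$ are independent for each $n$. Hence $\dim\cE(\cZ_n)=2|\cZ_n|$, and each rectangle has $q\ge\lceil|\cK|/2\rceil$. Adding dimensions in $\C^{2T}$ gives
\[
T\ge\sum_{\cK\times\cS}|\cS|\Bigl\lceil\frac{|\cK|}2\Bigr\rceil+\sum_n|\cZ_n|=NK-2P,
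\qquad P=\sum_{\cK\times\cS}\frac{|\cS|}2\Bigl\lfloor\frac{|\cK|}2\Bigr\rfloor .
\]
The rectangles contain $P$ disjoint $2\times2$ rectangles. A column meets at most $\lfloor K/2\rfloor$ of these and a row at most $\lfloor N/2\rfloor$. Therefore $2P\le\min(N\lfloor K/2\rfloor,K\lfloor N/2\rfloor)$, that is, $NK-2P\ge T_1$. Also, $NK-2P$ has the parity of $NK$, and the least integer of this parity that is at least $T_1$ is $T_2$. Constructions I and II give attainment.
\end{IEEEproof}

In the exceptional cases, Theorem \ref{th:ssd} shows that no full-diversity DOSTBC of length $T_1$ is SSD. Such a code decouples the metric formed from $R$, but its noise is improper and its likelihood does not decouple.

\section{Precoded Single-Symbol ML Decodable Codes}\label{sec:pre}

A precoder lets one transmitted sample carry parts of different symbols, so Lemma \ref{lem:rect} does not apply directly. We show that it does apply, after a change of basis, on each eigenspace of the noise covariance. The outcome is the following system of inequalities. Informally, $a$ counts Alamouti blocks, each of which gives four real dimensions to as many as four symbols. The number $b$ counts the remaining real dimensions, each of which serves at most two symbols.

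\begin{lemma}\label{lem:count}
For every precoded full-diversity SSD code, there are nonnegative integers $a,b,\alpha_n,\beta_n$, $1\le n\le N$, such that
\[
4a+b\le2T,\qquad \sum_n\alpha_n\le4a,\qquad \sum_n\beta_n\le2b,\qquad \beta_n\le b,\qquad 4\alpha_n+\beta_n\ge2K .
\]
\end{lemma}
\begin{IEEEproof}
See Appendix E.
\end{IEEEproof}

\begin{theorem}\label{th:pre}
Every precoded full-diversity SSD code has data-rate at most $N/T_3$, where
\[
T_3=\begin{cases}
K,&N\le2,\\
2\lceil K/2\rceil,&N=3,\\
2\lceil NK/8\rceil,&N\ge4,\ K\text{ even},\\
\lceil N(K+1)/4\rceil,&N\ge4,\ K\text{ odd}.
\end{cases}
\]
The bound is attained for all $N,K\ge1$.
\end{theorem}
\begin{IEEEproof}
See Appendix F for the bound and Construction III for attainment.
\end{IEEEproof}

Maximizing over $N$, the best data-rate is $1/\kappa$ without precoding, reached at $N=2$, and $2/\kappa$ with precoding, reached at $N=4$. The value $2/\kappa$, obtained in \cite{harshan} as a bound for a special class, is therefore the optimum over all precoded SSD codes for every $K$. Table \ref{tab} lists some minimum lengths.

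\begin{table}[h]
\centering
\caption{The earlier bound (\ref{eq:old}) and the exact minimum lengths}\label{tab}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
$(N,K)$&$(3,3)$&$(4,5)$&$(5,4)$&$(4,6)$&$(5,5)$&$(7,7)$\\\hline
Bound (\ref{eq:old}) for DOSTBCs&5&10&10&12&13&25\\
DOSTBCs, $T_1$&6&12&12&12&15&28\\
SSD codes, $T_2$&7&12&12&12&15&29\\
Precoded SSD codes, $T_3$&4&6&6&6&8&14\\\hline
\end{tabular}
\end{table}

\section{Systematic Construction of Codes Achieving the Upper Bounds of the Data-Rate}\label{sec:con}

As in \cite{yi1}, the codes without precoding are assembled from two kinds of pieces. A \emph{tile} on the cells $\{k,l\}\times\{n,m\}$ is an Alamouti block \cite{alamouti}: in two slots, relay $k$ sends $(y_{k,n},y_{k,m})$ and relay $l$ sends $(-y_{l,m}^*,y_{l,n}^*)$. A \emph{single} on the cell $(k,n)$ is one slot in which relay $k$ sends $y_{k,n}$. Different pieces use different slots.

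Suppose that tiles and singles partition the grid. No noise sample is forwarded twice, so $\eta$ is proper and $R$ is diagonal, with equal entries on the two slots of a tile. Hence (\ref{eq:orth}) holds, and the code is an SSD row-monomial DOSTBC. Moreover, $\|fX(h,\Delta)\|^2=\|\Delta\|^2\sum_k|f_kh_k|^2$, so Lemma \ref{lem:div} gives full diversity for all constellations.

Such a partition is a packing of 4-cycles in a complete bipartite graph. Maximum packings are known \cite{billington}; we give explicit ones for completeness.

\subsection{$N$ or $K$ Even}

\emph{Construction I:} Tile a $2\lfloor K/2\rfloor\times2\lfloor N/2\rfloor$ subgrid and cover the other cells by singles.

The length is $NK-2\lfloor K/2\rfloor\lfloor N/2\rfloor=T_1=T_2$. These are essentially Constructions I--III of \cite{yi1}.

\subsection{$N$ and $K$ Odd}

We first need a $5\times5$ design. With indices modulo $5$, take the tiles $\{i-1,i+1\}\times\{i-2,i+2\}$ for all five $i$. Each nonzero difference of a column index and a row index occurs once in each tile, so the tiles partition the off-diagonal cells. Adding singles on the diagonal gives length $15$.

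\emph{Construction II:} Let $d=\min(N,K)$.

\emph{Step 1:} If $d\equiv1\pmod4$, start from the $1\times1$ design with one single. Otherwise, start from a $3\times3$ design with one tile and five singles, of length $7$.

\emph{Step 2:} Suppose that the current design is $p\times p$ with $p<d$. Permute its rows and columns so that $(p,p)$ is a single. Place the $5\times5$ design on the indices $p,\dots,p+4$, sharing this single. Tile the remaining $(p-1)\times4$ and $4\times(p-1)$ rectangles. Repeat until the design is $d\times d$.

\emph{Step 3:} Extend the grid to size $K\times N$ by adding two rows or two columns at a time. Cover each new strip by $(d-1)/2$ tiles and two singles.

Each pass through Step 2 adds $14+4(p-1)=\frac12(p+4)(p+5)-\frac12p(p+1)$ slots. So the $d\times d$ design has length $d(d+1)/2$, plus one if $d\equiv3\pmod4$. Each strip adds $d+1$ slots. Since $T_1=\max(N,K)(d+1)/2$, the final length is $T_2$.

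To reach $T_1$ when $d\equiv3\pmod4$, replace the starting design by
\[
\begin{bmatrix}
h_1s_1&h_1s_2&0&0&h_1s_3&0\\
-h_2^*s_2^*&h_2^*s_1^*&h_2s_2&h_2s_3&0&0\\
0&0&-h_3^*s_3^*&h_3^*s_2^*&0&h_3s_1
\end{bmatrix},
\]
of length $6$. Its two tiles share the cell $(2,2)$, which is sent once with and once without conjugation, a device also used in \cite{yi1}. All $A_k$ and $B_k$ remain row-monomial, and $R$ remains diagonal and constant on each tile. The result is therefore a row-monomial DOSTBC of length $T_1$.

\subsection{Precoded Codes}

We use coordinate interleaving \cite{khan,rajan,harshan}. Choose constellations in which distinct points differ in both their real and their imaginary parts, such as suitably rotated QAM. Put
\[
(\xi_0,\dots,\xi_{2N-1})=(\re s_1,\dots,\re s_N,\im s_1,\dots,\im s_N)
\]
and extend this sequence periodically. The source sends $\tilde s_t=\xi_{2t}+\jj\xi_{2t+1}$ for $0\le t<N$. In this subsection, sample indices start at $0$ and are read modulo $N$.

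For $0\le i<\kappa$, \emph{pair} $i$ consists of relays $2i+1$ and $2i+2$. If $K$ is odd, relay $K+1$ is absent and we set $f_{K+1}=0$. \emph{Block} $t$ has two slots and covers the positions $4t,\dots,4t+3$ of the sequence $\xi$. When pair $i$ takes part in block $t$, its relays $k=2i+1$ and $l=2i+2$ send $(y_{k,2t},y_{k,2t+1})$ and $(-y_{l,2t+1}^*,y_{l,2t}^*)$.

\emph{Construction III:}
\begin{itemize}
\item If $N\le2$, relay $k$ alone sends $y_{k,k-1}$ in slot $k$.
\item If $N=3$, pair $i$ alone takes part in block $i$, for $0\le i<\kappa$.
\item If $N\ge4$, use the blocks $0\le t<\lceil N\kappa/4\rceil$. Pair $i$ takes part in every block that meets its \emph{window} of positions $iN,\dots,(i+1)N-1$. If $K$ is odd and $N\kappa\equiv1,2\pmod4$, delete the last slot. In that case only relay $K$ transmits in the last block, and the deleted slot carries no position of any window.
\end{itemize}

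\begin{lemma}
Construction III gives a full-diversity SSD code of length $T_3$.
\end{lemma}
\begin{IEEEproof}
The length is immediate. For $N\ge4$, a window meets at most $\lfloor(N+6)/4\rfloor\le N/2$ consecutive blocks. So in every case no relay forwards a sample twice. The entries of $\eta$ are then independent and proper, with equal variances within a block. Block $t$ contributes
\[
(|u_t|^2+|u_t'|^2)(\xi_{4t}^2+\dots+\xi_{4t+3}^2)
\]
to $\|fX\|^2$, where $u_t=\sum_if_{2i+1}h_{2i+1}$ and $u_t'=\sum_if_{2i+2}h_{2i+2}^*$, summed over the participating pairs. A lone slot, in which only relay $k$ forwards $\tilde s_t$, contributes $|f_kh_k|^2(\xi_{2t}^2+\xi_{2t+1}^2)$. There are no cross terms, so the code is SSD.

Let a difference $\Delta$ be nonzero in symbol $n+1$. Then its sequence $\xi$ is nonzero at every position congruent to $n$ modulo $N$. For $N\le3$, every slot or block covers such a position, and Lemma \ref{lem:div} applies.

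For $N\ge4$, the positions $iN+n$, $0\le i<\kappa$, lie in distinct blocks $t_i$. Let $L_{ii'}=1$ if pair $i'$ takes part in block $t_i$, and $L_{ii'}=0$ otherwise. The matrix $L$ is tridiagonal with unit diagonal. Also $L_{i,i+1}L_{i+1,i}=0$, because at most one block meets both windows $i$ and $i+1$. Hence $\det L=1$, and $\sum_i(|u_{t_i}|^2+|u_{t_i}'|^2)\ge c\sum_k|f_kh_k|^2$ for some $c>0$. Lemma \ref{lem:div} again applies.
\end{IEEEproof}

For $N=K=4$, this is the code of \cite{rajan} up to relabeling. In general, two pairs may transmit in the same block. For example, $N=6$ and $K=4$ give the rate-one code
\[
\begin{bmatrix}
h_1\tilde s_0&h_1\tilde s_1&h_1\tilde s_2&h_1\tilde s_3&0&0\\
-h_2^*\tilde s_1^*&h_2^*\tilde s_0^*&-h_2^*\tilde s_3^*&h_2^*\tilde s_2^*&0&0\\
0&0&h_3\tilde s_2&h_3\tilde s_3&h_3\tilde s_4&h_3\tilde s_5\\
0&0&-h_4^*\tilde s_3^*&h_4^*\tilde s_2^*&-h_4^*\tilde s_5^*&h_4^*\tilde s_4^*
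\end{bmatrix}.
\]
These codes need not be unitary in the sense of \cite{harshan}. For $K\le2$ their data-rate can exceed one, because a single real coordinate already identifies a constellation point.

\section{Conclusion}\label{sec:end}

We have determined, for all $N$ and $K$, the minimum length of a DOSTBC, of a general full-diversity SSD code, and of a precoded full-diversity SSD code. The first result confirms the conjecture of Yi and Kim. The second shows that, without precoding, Alamouti blocks and single transmissions are optimal among all linear codes. The third shows that precoding exactly doubles the best data-rate for a given number of relays. The last two results concern the exact likelihood. They do not address non-orthogonal codes with improper noise that decouple only the mismatched metric formed from $R$.

\section*{Appendix A\\ Proof of Lemma \ref{lem:div}}

Note that $\rho$ tends to a positive constant as $E_s\to\infty$.

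1) Let $\Delta_n$ be the difference of two points of $\mathcal C$ that differ only in position $n$. Suppose that $h\mapsto fX(h,\Delta_n)$ has real rank at most $2K-1$ for every $f$. The norm of this map is bounded for $\|f\|\le1$. Conditioning on such $f$ shows that $\|fX(h,\Delta_n)\|^2\le1/E_s$ with probability at least $cE_s^{-(2K-1)/2}$, for some $c>0$.

On this event, two noiseless received vectors are at bounded distance. Since $\eta$ contains the independent white noise $\eta_D$, the conditional error probability is bounded away from zero. This contradicts full diversity. Hence some $2K\times2K$ minor of the map is a nonzero polynomial in $\re f$ and $\im f$. Almost every $f$ therefore works for all $n$.

2) The real covariance matrix of $\eta$ is at most a constant times $(1+\|f\|^2)I$. Each conditional pairwise error probability is thus at most
\[
\exp\Bigl(-c'E_s\sum_k|f_kh_k|^2\big/(1+\|f\|^2)\Bigr)
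\]
for some $c'>0$. The probability that $\|f\|>\log E_s$ decays faster than any power of $E_s$. Also $\mathrm E\,e^{-t|f_kh_k|^2}=\mathrm E\,(1+t|f_k|^2)^{-1}=O(t^{-1}\log t)$. Taking $t=c'E_s/(1+\log^2E_s)$ and using the union bound gives error probability at most $E_s^{-K+o(1)}$.

\section*{Appendix B\\ Proof of the Bound in Theorem \ref{th:orth}}

Regard $R$ as a function of $x_k=|\rho f_k|^2$. Comparing the coefficients of the monomials in $h,h^*,s,s^*$ in (\ref{eq:orth}), as in \cite[Lemma 2]{yi1}, gives for all $x\ge0$
\begin{align}
&A_kR^{-1}A_l^H=B_kR^{-1}B_l^H=0\quad(k\ne l),\label{eq:B1}\\
&A_kR^{-1}B_l^H\text{ is skew}\quad(\text{all }k,l),\label{eq:B2}\\
&A_kR^{-1}A_k^H+(B_kR^{-1}B_k^H)^T=\diag[D_{1,k},\dots,D_{N,k}].\label{eq:B3}
\end{align}
Put $P_{kl}=A_kB_l^H$, $Y_{kl}=\col P_{kl}$ and $d_{kl}=\dim Y_{kl}$. By (\ref{eq:B2}) at $x=0$, the matrix $P_{kl}=-B_l^*A_k^T$ is skew. Thus $d_{kl}$ is even and $Y_{kl}\subset\col A_k\cap\col B_l^*$. Since $D_{n,k}\ne0$, row $n$ of $A_k$ or of $B_k$ is nonzero. So the diagonal matrix $A_kA_k^H+B_k^*B_k^T$ is invertible, and
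\begin{equation}\label{eq:span}
\col A_k+\col B_k^*=\C^N .
\end{equation}

At $x=0$ we have $\partial R^{-1}/\partial x_r=-(A_r^HA_r+B_r^HB_r)$. Differentiating (\ref{eq:B1}) gives $P_{kr}P_{lr}^H=0$ and $P_{rk}^HP_{rl}=0$ for $k\ne l$. By skewness, the conjugate of the first equation is $P_{kr}^HP_{lr}=0$. Hence, for fixed $k$, the spaces $Y_{k1},\dots,Y_{kK}$ are mutually orthogonal in $\col A_k$, and $Y_{1k},\dots,Y_{Kk}$ are mutually orthogonal in $\col B_k^*$. We may therefore write
\[
\rank A_k+\rank B_k=e_k+u_k,\qquad e_k=\sum_l(d_{kl}+d_{lk}),\qquad u_k\ge0 .
\]

Let $\underline A$ and $\underline B$ be the $NK\times T$ matrices obtained by stacking the $A_k$ and the $B_k$. By (\ref{eq:B1}), their ranks are $\sum_k\rank A_k$ and $\sum_k\rank B_k$. The intersection of their row spaces has dimension at most $\rank(\underline A\,\underline B^H)\le\sum_{k,l}d_{kl}=\frac12\sum_ke_k$. Both row spaces lie in $\C^T$, so
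\begin{equation}\label{eq:B4}
2T\ge\sum_k(e_k+2u_k).
\end{equation}
Each summand is even, and is at least $N$ by (\ref{eq:span}). This proves $T\ge K\lceil N/2\rceil$.

Next, differentiate (\ref{eq:B3}) with respect to $x_l$ at $0$, where $l\ne k$. Using skewness, we find that $P_{kl}P_{kl}^H+P_{lk}P_{lk}^H$ is diagonal. Its column space $Y_{kl}+Y_{lk}$ is therefore spanned by the coordinate vectors indexed by some set $\cS_{kl}=\cS_{lk}$, and $|\cS_{kl}|\le d_{kl}+d_{lk}$.

Let $i_k$ be the number of symbols that lie in no $\cS_{kl}$ with $l\ne k$. By (\ref{eq:span}), $\C^N$ is spanned by the spaces $Y_{kl}+Y_{lk}$ with $l\ne k$, the space $Y_{kk}$, and $u_k$ further vectors. Hence $i_k\le d_{kk}+u_k$, and so $e_k+2u_k\ge2i_k+\sum_{l\ne k}|\cS_{kl}|$. Now (\ref{eq:B4}) gives
\[
T\ge\sum_ki_k+\sum_{k<l}|\cS_{kl}| .
\]
For each $n$, form a graph on the relays by joining $k$ and $l$ when $n\in\cS_{kl}$. The right side counts the isolated vertices and the edges of these $N$ graphs. In each graph they cover all $K$ vertices, so there are at least $\lceil K/2\rceil$ of them. This proves $T\ge N\lceil K/2\rceil$.

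\section*{Appendix C\\ Proof of Lemma \ref{lem:real}}

Let $f^0$ and $\Delta_n$ be given by Lemma \ref{lem:div}, and put $v_n=\Psi(\Delta_n)$. Identify $u\in\C^T$ with $\sqrt2\,[\re u,\im u]\in\R^{2T}$, so that $\eta_D$ has covariance $I$. The real-linear map $y\mapsto\rho f_k^0(yA_k+y^*B_k)$ then has the form $y\mapsto2\re(yW_k)$ for a unique $W_k\in\C^{N\times2T}$. The second property follows from Lemma \ref{lem:div}.

Take $f_k=\sqrt{x_k}f_k^0$ with $x_k>0$, and put $z_k=\sqrt{x_k}h_k$ and $v=\Psi(s)$. The received vector is real Gaussian with mean $2\re(vW(z))$ and covariance $\Sigma(x)$. The part of its negative log-likelihood that is quadratic in $v$ is
\[
\sum_{k,l}z_kz_l^*\,vG_{kl}v^H+\re\sum_{k,l}z_kz_l\,vC_{kl}v^T .
\]
This splits for every $z$, and hence so does the coefficient of each monomial in $z,z^*$. Since $vC_{kl}v^T=vC_{lk}v^T$, the first property holds for $x>0$, and by continuity for $x\ge0$.

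\section*{Appendix D\\ Proof of Lemma \ref{lem:rect}}

The entries of $G_{kl}$ and $C_{kl}$ are rational functions of $x$. We evaluate them at a point $x>0$ where an entry vanishes only if it vanishes identically. In particular, an entry with a nonzero derivative is nonzero. With $\partial_r=\partial/\partial x_r$, the identity $\partial_r\Sigma^{-1}=-\Sigma^{-1}M_r\Sigma^{-1}$ gives
\begin{align}
-\partial_rG_{kl}&=G_{kr}G_{lr}^H+C_{kr}C_{lr}^H,\label{eq:dG}\\
-\partial_rC_{kl}&=G_{kr}C_{lr}^T+C_{kr}G_{lr}^T.\label{eq:dC}
\end{align}
By (\ref{eq:diag}), the off-diagonal part of each $C_{kl}$ is skew.

For a relay $r$, form a graph on the symbols by joining $n\ne m$ when $[C_{kr}]_{nm}\ne0$ for some $k$. Let $\cS(r,n)$ be the component containing $n$. Let $\cK(r,n)$ be the set of $k$ for which row $n$ of $G_{kr}$ or of $C_{kr}$ is nonzero. Then $k\in\cK(r,n)$ if and only if $r\in\cK(k,n)$. In Steps 1--3, fix $(r,n)$ such that $\cS=\cS(r,n)$ has at least two elements. Every $C_{kr}$ is block diagonal with respect to $\cS$ and its complement.

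\emph{Step 1: Each $G_{kr}$ is scalar on $\cS$, identically in $x$.}
For an edge $mm'$, put $c_k=[C_{kr}]_{mm'}$ and $\delta_k=[G_{kr}]_{m'm'}-[G_{kr}]_{mm}$. Add (\ref{eq:dC}) to the same equation with $k$ and $l$ exchanged. The left side is diagonal, so the $(m,m')$ entry gives $c_k\delta_l+c_l\delta_k=0$ identically. Choose $k$ with $c_k\ne0$. Taking $l=k$ gives $\delta_k=0$, and then $\delta_l=0$ for every $l$. Since $\cS$ is connected, $G_{kr}=\gamma_kI$ on $\cS$.

\emph{Step 2: On $\cS$, all $C_{kr}$ are multiples of one unitary matrix, and $|\cS|$ is even.}
Restrict all matrices to $\cS\times\cS$. By Step 1 and the equation $-\partial_kG_{rr}=G_{rk}G_{rk}^H+C_{rk}C_{rk}^H$, each $C_{rk}$ is a multiple of a unitary matrix, and so is $C_{kr}$. Choose $l$ with $C_{lr}$ not diagonal, and rescale $C_{lr}$ to a unitary matrix $U$.

By (\ref{eq:dG}), $C_{kr}U^H$ is diagonal, so $C_{kr}=\Phi_kU$ with $\Phi_k$ diagonal. The edges in $\cS$ are thus exactly the nonzero off-diagonal positions of $U$. The off-diagonal parts of $U$ and $\Phi_kU$ are both skew, so $\Phi_k$ has equal entries at the ends of each edge. Hence $C_{kr}=\varphi_kU$ for a number $\varphi_k$. The matrix $C_{rr}$ is symmetric and therefore diagonal, so $\varphi_r=0$.

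Write $U=D+F$ with $D$ diagonal and $F$ skew. Both $U$ and $U^T=D-F$ are unitary, so
\[
DF^H+FD^H=0,\qquad DD^H+FF^H=I .
\]
The first equation gives $|D_{mm}|=|D_{m'm'}|$ on every edge $mm'$. By the second, $FF^H$ is then scalar. Since $F\ne0$, the skew matrix $F$ is invertible, and $|\cS|$ is even.

\emph{Step 3: The rectangles.}
By Steps 1 and 2, the set $\cK=\{k:(\gamma_k,\varphi_k)\ne(0,0)\}$ equals $\cK(r,m)$ for every $m\in\cS$. We have $\gamma_r>0$, because $w_{r,n}\ne0$. As $\varphi_r=0$ and some $\varphi_l\ne0$, the vectors $(\gamma_k,\varphi_k)$ span $\C^2$. On $\cS\times\cS$, (\ref{eq:dG}) and (\ref{eq:dC}) give
\begin{equation}\label{eq:two}
-\partial_rG_{kl}=(\gamma_k\gamma_l^*+\varphi_k\varphi_l^*)I,\qquad
\text{off-diagonal part of }(-\partial_rC_{kl})=(\varphi_k\gamma_l-\gamma_k\varphi_l)F .
\end{equation}
Let $k\in\cK$. For some $l$ the determinant $\varphi_k\gamma_l-\gamma_k\varphi_l$ is nonzero, so $C_{kl}$ and $C_{lk}$ are nonzero on every edge in $\cS$. Thus $\cS(r,n)\subset\cS(k,n)$. Two nonzero vectors in $\C^2$ cannot be both orthogonal and parallel, so (\ref{eq:two}) also gives $\cK(r,n)\subset\cK(k,n)$. Since $r\in\cK(k,n)$, we may exchange $r$ and $k$, and both inclusions are equalities.

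Every cell of $\cK\times\cS$ therefore determines the same rectangle. These rectangles partition the cells $(r,n)$ with $|\cS(r,n)|\ge2$.

If $(k,n)$ lies in a rectangle and $(l,m)$ lies outside it, then $[G_{lk}]_{mn}=[C_{lk}]_{mn}=0$ by the definitions of $\cS$ and $\cK$. The same holds if $(k,n)\in\cZ_n$ and $m\ne n$. These entries vanish identically. At $x=0$ they are $w_{l,m}w_{k,n}^H$ and $w_{l,m}w_{k,n}^T$, which proves the first property.

\emph{Step 4: The dimension of a rectangle.}
Let $\cE=\cE(\cK\times\cS)$. By the first property, $\cE$ is invariant under every $M_k$, and only the cells of the rectangle contribute to the restriction of $M_k$ to $\cE$. The polynomial $p(x)=\det(\Sigma(x)|_{\cE})$ has total degree $\dim\cE$, because $\sum_kM_k$ is positive definite on $\cE$. It involves only the $x_k$ with $k\in\cK$.

Fix $k\in\cK$, and let $Y$ have the $2|\cS|$ rows $w_{k,n},w_{k,n}^*$, $n\in\cS$. Then $M_k=Y^HY$ on $\cE$. By Steps 1 and 2 applied to relay $k$, on $\cS$ the matrix $G_{kk}$ is scalar and $C_{kk}$ is zero, identically in $x$. Thus $Y\Sigma(x)^{-1}Y^H=\gamma(x)I$ with $\gamma(x)>0$. If $x'$ is $x$ with $x_k$ replaced by $0$, the matrix determinant lemma gives
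\[
p(x)=p(x')\bigl(1+x_k\gamma(x')\bigr)^{2|\cS|}.
\]
This is the factorization of $p$ as a polynomial in $x_k$ over the field of rational functions in the other variables. By Gauss's lemma, any irreducible factor of $p$ that involves $x_k$ has multiplicity exactly $2|\cS|$. Every irreducible factor involves some $x_k$. Hence $\dim\cE=\deg p=2q|\cS|$ for an integer $q$.

Finally, the spaces $\mathrm{span}\{w_{k,n}:k\in\cK\}$, $n\in\cS$, are mutually orthogonal in $\cE$ by (\ref{eq:diag}). By Step 1 at $x=0$, their spanning families have the same Gram matrix. They therefore have a common dimension, which is at most $2q$.

\section*{Appendix E\\ Proof of Lemma \ref{lem:count}}

Take $W_k$ and $v_n$ from Lemma \ref{lem:real}.

\emph{Step 1: Reduction to white noise.}
This step extends to arbitrary covariance matrices the partition by noise level used for diagonal $R$ in \cite{yi2}. Choose $x^0>0$ at which $M(x)=\sum_kx_kM_k$ has the largest possible number of distinct eigenvalues. Near $x^0$ no eigenvalue splits, so each eigenvalue $\lambda(x)$ and its real spectral projection $\Pi(x)$ are smooth. Differentiating $M\Pi=\lambda\Pi$ and multiplying by $\Pi$ gives $\Pi M_k\Pi=(\partial_k\lambda)\Pi$.

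The functions $t\mapsto(1+t\lambda)^{-1}$ for distinct $\lambda$ are linearly independent. Hence $\Pi(x^0)$ is a real linear combination of matrices $\Sigma(tx^0)^{-1}$ with $t>0$. Write $\Pi(x^0)=ZZ^T$, where $Z$ is real with $\nu$ orthonormal columns, and call $(W_1Z,\dots,W_KZ)$ a \emph{part}. The sizes $\nu$ of the parts add up to $2T$. By Lemma \ref{lem:real},
\begin{equation}\label{eq:parts}
\sum_{\text{parts}}\rank_{\R}\bigl(z\mapsto\re(v_nW(z)Z)\bigr)\ge2K .
\end{equation}
Until the final summation, we work in one part. We rename $W_kZ$ as $W_k$ and put $G_{kl}=W_kW_l^H$ and $C_{kl}=W_kW_l^T$. The forms $vG_{kl}v^H$ and $vC_{kl}v^T$ split, and
\begin{equation}\label{eq:white}
W_k^HW_k+W_k^TW_k^*=c_kI,\qquad c_k\ge0 .
\end{equation}
If $c_k=0$, then $W_k=0$. We discard any part in which all $c_k$ vanish.

\emph{Step 2: Lines and doublets.}
The nonnegative Hermitian form $\sum_k\|vW_k\|^2$ splits. Its null space $V_0$ is therefore the direct sum of the spaces $V_0\cap\cP_n$. The form defines an inner product on $V=\C^N/V_0$, and the images $\cP_n'$ of the planes form a real orthogonal decomposition of $V$.

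Represent the real forms $\re(c\,vG_{kl}v^H)$ and $\re(c\,vC_{kl}v^T)$, $c\in\C$, by self-adjoint real-linear operators on $V$, and call this family $\mathcal F$. Operators of the first kind are complex-linear. Those of the second kind are conjugate-linear, and they form a set closed under multiplication by $\jj$. The words invariant and irreducible will refer to $\mathcal F$. Each $\cP_n'$ is invariant. An irreducible real subspace projects injectively to some $\cP_n'$, so its dimension is at most two.

By taking orthogonal complements, decompose $V$ into minimal nonzero invariant complex subspaces. Let $V_1$ be one of them, and let $H\subset V_1$ be an irreducible real subspace. The space $H+\jj H$ is invariant, so it equals $V_1$. Either $V_1$ is a complex line, or $\dim_{\R}H=2$ and $V_1=H\oplus\jj H$. In the second case we call $V_1$ a \emph{doublet}.

On a doublet, every conjugate-linear operator in $\mathcal F$ vanishes, since it maps $H$ into $H\cap\jj H=0$. The compression to $H$ of multiplication by $\jj$ is then a skew operator commuting with $\mathcal F|_H$. If it were nonzero, all the symmetric operators in $\mathcal F|_H$ would be scalar, contrary to irreducibility. Hence $H\perp\jj H$. The Hermitian inner product is thus real on $H$, and the forms of the first kind have real matrices in any basis of $H$.

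Choose a complex basis of $V$ consisting of one vector for each line and a basis of $H$ for each doublet. Express the $W_k$ in this basis. Then
\begin{equation}\label{eq:shape}
\begin{gathered}
G_{kl}\text{ is symmetric and block diagonal for the lines and doublets},\\
C_{kl}+C_{kl}^T\text{ is diagonal and vanishes on the doublets}.
\end{gathered}
\end{equation}

\emph{Step 3: The basis can be chosen so that (\ref{eq:white}) still holds.}
After the change of basis, (\ref{eq:white}) reads
\begin{equation}\label{eq:omega}
W_k^H\Omega W_k+(W_k^H\Omega W_k)^*=c_kI
\end{equation}
for a Hermitian positive definite $\Omega$ independent of $k$. Fix $k$ with $c_k>0$. For each line or doublet, take the span of the corresponding rows of $W_k$ and their conjugates. These spans are mutually orthogonal, because $G_{kk}$ and $C_{kk}$ are block diagonal, and they fill $\C^\nu$ by (\ref{eq:omega}). Keeping only the diagonal blocks of (\ref{eq:omega}) with respect to these spans shows that $\Omega$ may be replaced by its block diagonal part.

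We claim that the block of $\Omega$ on a doublet is real. Fix $r$ with $c_r>0$, and let $G$ and $\Omega_1$ be the blocks of $G_{rr}$ and $\Omega$ on the doublet. The matrix $G$ is Hermitian and symmetric, hence real. If it is singular, then $vW_r=0$ for some nonzero real $v$ supported on the doublet. By (\ref{eq:shape}), for every $k$,
\[
vG_{kr}=(vG_{rk})^*=0,\qquad vC_{kr}=-vC_{rk}=0 .
\]
Multiplying (\ref{eq:omega}) for relay $r$ on the left by $vW_k$ gives $vW_k=0$ for every $k$, which is impossible in $V$. So $G$ is invertible.

Now multiply (\ref{eq:omega}) for relay $r$ on the left by the two rows of $W_r$ in the doublet, and on the right by their conjugate transpose. Since $C_{rr}$ vanishes on these rows, we get $G\Omega_1G=c_rG$. Hence $\Omega_1=c_rG^{-1}$ is real, as claimed.

Thus $\Omega$ is real and block diagonal. Replacing $W_k$ by $\Omega^{1/2}W_k$ preserves (\ref{eq:shape}) and restores (\ref{eq:white}).

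\emph{Step 4: There are no doublets.}
Fix $r$ with $c_r>0$, and put $G=W(z)W_r^H$ and $C=W(z)W_r^T$. By (\ref{eq:shape}), $G$ is symmetric and block diagonal. Also $C=D+F$, where $F$ is skew and $D$ is diagonal and zero on the doublets. In particular, $G$ commutes with $D$. Inserting (\ref{eq:white}) for relay $r$ gives
\begin{align}
c_rW(z)W(z)^T&=GC^T+CG^T=2GD+[F,G],\label{eq:E1}\\
c_rW(z)W(z)^H&=GG^H+CC^H.\label{eq:E2}
\end{align}
By (\ref{eq:E1}) and (\ref{eq:shape}), $[F,G]$ is diagonal and zero on the doublets. Its diagonal entries at the lines vanish too, as $G$ has $1\times1$ blocks there. Hence $[G,F]=0$.

The Hermitian matrix $Q=[G,G^H]$ is block diagonal and zero on the lines. The matrix (\ref{eq:E2}) is symmetric. Subtracting its transpose shows that $Q+[F,F^H]$ has zero diagonal blocks on the doublets. Therefore $\tr(Q[F,F^H])=-\|Q\|^2$. On the other hand, expanding both sides verifies the identity
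\[
\tr\bigl([G,G^H][F,F^H]\bigr)=\|[G,F^H]\|^2-\|[G,F]\|^2 ,
\]
which is familiar from the ADHM equations (cf.\ \cite{nakajima}). It follows that $[G,G^H]=[G,F^H]=0$ for every $z$.

Compare the coefficients of $z_kz_l^*$. Each $G_{kr}$ is normal and commutes with every $G_{lr}^H$ and with the skew part of every $C_{lr}^H$. By (\ref{eq:shape}) it also commutes with the symmetric part. Being normal, it then commutes with $G_{lr}$ and $C_{lr}$ as well. By (\ref{eq:E2}), it commutes with every $G_{ll'}$.

Since $r$ was any relay with $W_r\ne0$, all the $G_{kl}$ commute. As $G_{kl}^*=G_{lk}$, their real and imaginary parts on a doublet are commuting real symmetric matrices. These are diagonal in a common real basis, which contradicts the irreducibility of $H$. So $V$ is an orthogonal sum of invariant lines.

\emph{Step 5: Counting.}
By (\ref{eq:white}), the matrix $\Sigma(x)$ of the part is scalar. By Step 4 and (\ref{eq:shape}), condition (\ref{eq:diag}) therefore holds, with the lines in place of the symbols. Apply Lemma \ref{lem:rect}. For a line $\ell$, let $q_\ell$ be the sum of the integers $q$ of the rectangles with $\ell\in\cS$, and let $b_\ell=\dim\cE(\cZ_\ell)$. Then $\sum_\ell q_\ell$ is even, since every $|\cS|$ is even, and $\sum_\ell(2q_\ell+b_\ell)\le\nu$. For $v\in\ell$, the map $z\mapsto\re(vW(z))$ has real rank at most $4q_\ell+b_\ell$.

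Refine both $V=\bigoplus_n\cP_n'$ and $V=\bigoplus_\ell\ell$ into orthogonal sums of irreducible real subspaces. By the Jordan--H\"older theorem, the summands can be matched by isomorphisms commuting with $\mathcal F$. If $\theta$ is such an isomorphism, the self-adjoint operator $\theta^T\theta$ commutes with $\mathcal F$ and is scalar by irreducibility. So these isomorphisms can be scaled and combined into an isometry $\Theta$ of $V$ that commutes with $\mathcal F$.

The isometry $\Theta$ preserves each form $v\mapsto\|\re(vW(z))\|^2$. Hence the maps $z\mapsto\re(vW(z))$ and $z\mapsto\re(\Theta(v)W(z))$ have the same kernel. Let $\Lambda_n$ be the set of lines that contain a summand matched to a summand of $\cP_n'$. Then $\Theta(\cP_n')$ lies in the sum of these lines, and so
\[
\rank_{\R}\bigl(z\mapsto\re(v_nW(z))\bigr)\le\sum_{\ell\in\Lambda_n}(4q_\ell+b_\ell).
\]
A line has at most two summands, so it belongs to at most two of the sets $\Lambda_n$.

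Finally, let $\ell$ range over the lines of all parts, and take the union of the sets $\Lambda_n$ over the parts. Put
\[
2a=\sum_\ell q_\ell,\qquad b=\sum_\ell b_\ell,\qquad \alpha_n=\sum_{\ell\in\Lambda_n}q_\ell,\qquad \beta_n=\sum_{\ell\in\Lambda_n}b_\ell .
\]
The inequalities of the lemma follow from those above and from (\ref{eq:parts}).

\section*{Appendix F\\ Proof of the Bound in Theorem \ref{th:pre}}

\emph{Case I: $N\le3$.}
Let $Y_n$ be the real $2K\times2T$ matrix of the map $z\mapsto\re(v_nW(z))$ in Lemma \ref{lem:real}. It has rank $2K$, so $T\ge K$. It remains to show that $N=3$ and $T=K$ force $K$ to be even. We use the classical Hurwitz--Radon argument.

By Lemma \ref{lem:real} at $x=0$, the form $\|\re(vW(z))\|^2$ splits for every $z$. Hence $Y_nY_m^T$ is skew for $n\ne m$. The matrices $J_n=Y_1^{-1}Y_n$, $n=2,3$, are therefore invertible, skew and anticommuting. Their polar factors $J_n(-J_n^2)^{-1/2}$ anticommute and square to $-I$. They make $\R^{2K}$ a vector space over the quaternions, so $K$ is even.

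\emph{Case II: $N\ge4$ and $K=2\kappa-1$.}
Use Lemma \ref{lem:count}. If $\alpha_n=\kappa-e$ with $e\ge1$, then $\beta_n\ge4e-2\ge2e$. Thus $\alpha_n+\beta_n/2\ge\kappa$ for every $n$. Summing gives $N\kappa\le4a+b\le2T$, so $T\ge\lceil N\kappa/2\rceil=T_3$.

\emph{Case III: $N\ge4$ and $K=2\kappa$.}
If $4a\ge N\kappa$, then $T\ge2a\ge2\lceil N\kappa/4\rceil=T_3$. Otherwise, put $e=N\kappa-4a\ge1$. Summing the inequalities $\beta_n\ge4(\kappa-\alpha_n)$ gives $2b\ge4e$. Moreover, some $\alpha_n$ is less than $\kappa$, and for that $n$ we have $b\ge\beta_n\ge4$. Therefore
\[
T\ge2a+b/2\ge2a+\max(e,2)\ge2a+2\lceil e/4\rceil=2\lceil N\kappa/4\rceil=T_3 .
\]

\end{document}
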